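# The classification of higher gauge theories with closed gauge algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lie $n$-algebra defines a tower of $p$-form gauge fields, but in general their gauge transformations close only when some curvatures vanish. An adjustment is a choice of field strengths that removes this constraint. For every $n\le\infty$ we determine which Lie $n$-algebras are equivalent to adjusted ones, and we classify all adjusted theories up to Stückelberg fields. Every adjusted theory is equivalent to a tensor hierarchy. Every theory admitting positive kinetic terms is, after a polynomial change of fields, Yang–Mills theory coupled to neutral forms and Stückelberg pairs.

## 1. Introduction

Lavau, Samtleben and Strobl [LSS] found a Lie 3-algebra behind the non-abelian superconformal models in six dimensions. They also observed that its canonical gauge transformations do not close off shell. Closure requires extra terms in the field strengths, which the Lie 3-algebra does not determine. This raises three basic questions. Which higher Lie algebras can be gauged with off-shell closure? In how many ways? Are there solutions other than the tensor hierarchies of supergravity?

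### Previous results

The extra datum is now called an *adjustment* [SS]. Its general definition, with explicit equations for $n=3$, is given in [GST]. Adjustments are known to exist for central extensions by transgressive cocycles [SSS]. They also exist for tensor hierarchies, which come from differential graded Lie algebras [GHP, LP, BKS]. They do not exist on non-abelian minimal cyclic Lie $n$-algebras with $n>1$ [GRSW].

The strongest classification results concern $n=2$. Ludewig and Waldorf [LW] classify adjustments on central crossed modules, and prove that one exists exactly when the Kassel–Loday class lies in the image of the Chern–Weil map. Their definition includes a condition that makes the 3-form curvature invariant, rather than covariant. Strobl and Wagemann [St, SW] describe the theories of 1- and 2-forms with positive kinetic terms. For higher forms, Henneaux and Knaepen [HK] show that Lagrangian interactions do not deform the gauge algebra at first order in the coupling.

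To my knowledge, no existence criterion or classification was known for $n\ge3$, or for $n=2$ without extra hypotheses.

### Definitions

We work over $\mathbb R$. A *dga* is a non-negatively graded commutative differential algebra. A *free dga* is one of the form $(\Lambda E,d)$, with $E$ positively graded and finite-dimensional in each degree. We write $d_1$ for the linear part of $d$ and set $\pi(\Lambda E)=H(E,d_1)$. A free dga is *contractible* if $\pi=0$. A morphism is an *equivalence* if it is bijective on $\pi$, and a *free inclusion* if its linear part is injective. A *quasi-isomorphism* is a map that is bijective on cohomology.

A *Lie $\infty$-algebra* $L$ is a free dga $C(L)=(\Lambda V,Q)$. It is a *Lie $n$-algebra* if $V=V^{\le n}$. Equivalences are the usual weak equivalences of $L_\infty$-algebras. The Lie algebra $\mathfrak g=H^0(L)$ is dual to $\pi^1$.

The Weil algebra of $L$ is $W(L)=\Lambda(V\oplus dV)$. The kernel $I$ of the projection $W(L)\to C(L)$ is generated by the curvatures $dv-Qv$.

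**Definition** ([GST, §2.2]). An *adjustment* of $L$ is a subalgebra $\mathcal H=\Lambda\Omega$ of $W(L)$, generated by field strengths
$$\omega_v\in dv-Qv+W(L)^+\cdot I$$
depending linearly on $v\in V$, such that
$$d\mathcal H\subset \mathcal H+V^1\cdot\mathcal H. \tag{1}$$

Section 8 shows that an adjustment exists exactly when $L$ has an off-shell nilpotent BRST differential built from wedge products and $d$.

A *theory over $\mathfrak g$* is an adjusted $L$ with an identification $H^0(L)=\mathfrak g$. An isomorphism of theories is an isomorphism of Weil algebras that fixes the subalgebra $W(\mathfrak g)$ and carries $\mathcal H$ onto $\mathcal H'$. In other words, it is a polynomial change of fields. We call $L$ *gaugeable* if it is equivalent to an adjusted Lie $\infty$-algebra.

A *Stückelberg extension* of a theory adds pairs of forms $(a,b)$, where $a$ has field strength $da+b+\cdots$. The precise definition is in §3. These extensions generate *Stückelberg equivalence*.

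Let $K$ be a polynomial algebra on finitely many even generators, with $d=0$. A *minimal $K$-model* is a free dga $Y=K\otimes\Lambda U$ containing $K$, with
$$U=U^{\ge3},\qquad dU^m\subset K\otimes\Lambda U^{<m}.$$

Fix a Levi decomposition $\mathfrak g=\mathfrak s\ltimes\mathfrak r$, and put
$$K=S(\mathfrak s^*)^{\mathfrak s}=\mathbb R[P_1,\dots,P_l],\qquad C(\mathfrak g,\mathfrak s)=\big(\Lambda(\mathfrak g/\mathfrak s)^*\big)^{\mathfrak s}\subset C(\mathfrak g).$$
In $K$ the space $\mathfrak s^*$ has degree 2, so $|P_i|\ge4$. The projection $\mathfrak g\to\mathfrak s$ embeds $W(\mathfrak s)$ in $W(\mathfrak g)$. Choose invariant Chern–Simons elements $cs_i\in W(\mathfrak s)$ with $d\,cs_i=P_i$. Their images $\mu_i\in C(\mathfrak s)$ span the primitive cocycles.

**Definition.** A *flux datum* is a minimal $K$-model $Y$ together with a morphism $k:Y\to C(\mathfrak g,\mathfrak s)$ such that $k(P_i)=0$. Two flux data are *isomorphic* if there is an isomorphism $\alpha:Y\to Y'$ fixing $K$ such that $k'\alpha$ is homotopic to $k$ relative to $K$.

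For compact $\mathfrak s$, the model $Y$ is the real homotopy type of a fibration over the classifying space $BS$ with 2-connected fibre. The map $k$ is a cocycle of the pair $(\mathfrak g,\mathfrak s)$ with values in that fibre.

Put $\hat Y=Y\otimes\Lambda(x_1,\dots,x_l)$ with $dx_i=P_i$. Extend $k$ to $\hat k:\hat Y\to C(\mathfrak g)$ by $x_i\mapsto\mu_i$. Let $L(Y,k)$ be the homotopy fibre of the $L_\infty$-morphism $\hat k$. Formula (2) below gives it explicitly.

### Results

**Theorem A (classification).** *For every finite-dimensional $\mathfrak g$, Stückelberg classes of theories over $\mathfrak g$ are in bijection with isomorphism classes of flux data. Moreover:*

1. *Two theories with isomorphic data have a common Stückelberg extension.*
2. *The Lie $\infty$-algebra of a theory with datum $(Y,k)$ is equivalent to $L(Y,k)$.*
3. *If $U=U^{\le n+1}$, the datum is realized by an adjusted finite-dimensional Lie $n$-algebra.*

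The *central extension* of $\mathfrak g$ by cocycles $c_j\in C^{\ge3}(\mathfrak g)$ is $C(\mathfrak g)\otimes\Lambda(y_j)$ with $Qy_j=c_j$.

**Theorem B (existence).** *A Lie $\infty$-algebra $L$ with $H^0(L)=\mathfrak g$ is gaugeable if and only if its minimal model is isomorphic to some $L(Y,k)$. In particular:*

1. *If $L$ is gaugeable, it has a minimal model in which every nonzero bracket, except the Lie bracket of $\mathfrak g$, has at least three arguments in $\mathfrak g$.*
2. *A Lie 2-algebra is gaugeable if and only if $\mathfrak g$ acts trivially on $H^{-1}(L)$.*
3. *A Lie 3-algebra is gaugeable if and only if it is equivalent to a central extension of $\mathfrak g$ by arbitrary 3-cocycles and by 4-cocycles in $C(\mathfrak g,\mathfrak s)$.*
4. *For semisimple $\mathfrak g$, $L$ is gaugeable if and only if it is equivalent to a central extension by primitive cocycles.*
5. *For solvable $\mathfrak g$, $L$ is gaugeable if and only if it is equivalent to the homotopy fibre of a morphism from $\mathfrak g$ to a Lie $\infty$-algebra $X$ with $H^0(X)=H^{-1}(X)=0$.*

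By part 2, the Chern–Weil obstruction of [LW] disappears once the 3-form curvature is allowed to be covariant.

A *tensor hierarchy* is a theory in which $\Omega$ can be chosen so that $\mathfrak g$ acts linearly on it and the Bianchi identities take the form
$$d_A\omega^\alpha=t^\alpha_\beta\,\omega^\beta+\tfrac12c^\alpha_{\beta\gamma}\,\omega^\beta\omega^\gamma .$$
Here $d_A$ is the covariant derivative. The constants are those of a differential graded Lie algebra. The model of [LSS] is an example.

**Theorem C (universality).** *Every theory is Stückelberg equivalent to a tensor hierarchy. If the theory is a Lie $n$-algebra, the tensor hierarchy can be chosen to be one too.*

Call a theory *reductive* if $\mathfrak g$ acts completely reducibly on each $\mathcal H^p$. This is automatic for semisimple $\mathfrak g$. It also holds if $\mathfrak g$ acts linearly on $\Omega$ and preserves a positive definite inner product. That is the condition for a positive Yang–Mills-type action with constant coefficients [LSS, §5.4].

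**Theorem D (rigidity).** *In a reductive theory $\mathfrak g$ is reductive. For such $\mathfrak g$, isomorphism classes of reductive theories correspond bijectively to isomorphism classes of pairs $(Y,N)$. Here $Y=S(\mathfrak g^*)^{\mathfrak g}\otimes\Lambda U$ is a minimal $S(\mathfrak g^*)^{\mathfrak g}$-model, and $N=N^{\ge2}$ is a completely reducible graded $\mathfrak g$-module, finite-dimensional in each degree.*

*The theory of $(Y,N)$ consists of a connection $A$, neutral forms $B_u$ for $u$ in a basis of $U$, and pairs $(a,b)$ indexed by $N$. Its field strengths are*
$$F=dA+\tfrac12[A,A],\qquad H_u=dB_u+cs_u(A)+w_u,\qquad G=d_Aa+b,\qquad d_AG .$$
*Here $cs_u$ is a Chern–Simons form, and $w_u$ lies in the ideal generated by the lower $H_{u'}$ and the invariant polynomials of positive degree in $F$. The $H_u$ are gauge invariant, and their Bianchi identities are the differential of $Y$.*

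One can use $G$ in place of $b$ as an independent field, and then $a$ drops out of all field strengths. So in a reductive theory every charged form other than $A$ is either pure gauge or an ordinary matter field.

These results concern local gauge structure without scalar fields. We do not treat integration to Lie $n$-groups, or closure that holds only on shell.

The proofs use Sullivan's models, a theorem of Chevalley, an effaceability theorem of Hochschild, and Quillen's Lie construction. The idea that invariant field strengths model a classifying space goes back to Cartan, and appears for higher gauge theory in [SSS, AKL].

## 2. Free dgas and homotopy fibres

We use the following standard facts [Su, FHT, BG].

- **(S1)** A morphism of free dgas with bijective linear part is an isomorphism. Every free dga is the tensor product of a minimal one ($d_1=0$) and one of the form $\Lambda(Z\oplus dZ)$. Two free dgas are equivalent if and only if their minimal factors are isomorphic.
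- **(S2)** An equivalence is a quasi-isomorphism. The converse holds if $\pi^1=0$ for both algebras.
- **(S3)** A morphism of connected dgas that is injective on $H^1$ has a relative minimal Sullivan model. This model is unique up to an isomorphism that fixes the source and commutes with the model maps up to relative homotopy.

**Lemma 1.** *Let $\Lambda E\subset\Lambda E'$ be a free inclusion, and let $\varphi:\Lambda E\to W$ be a morphism to a contractible algebra. The linear part of $\varphi$ extends to a chain map on $E'$. Every such chain map is the linear part of a morphism $\Lambda E'\to W$ extending $\varphi$.*

*Proof.* The first claim holds because the linear part of $W$ is acyclic. Write $W=\Lambda(Z\oplus dZ)$, so that the part $W_j$ of word length $j>0$ is an acyclic complex. Extend $\varphi$ as an algebra map with the given linear part, and put $\theta=d\varphi-\varphi d$.

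Suppose $\theta(E')\subset W_{\ge j}$. This holds for $j=2$. Since $d\theta+\theta d=0$, the component $\theta_j$ is a cocycle in the acyclic complex $\mathrm{Hom}(E'/E,W_j)$. Subtracting a primitive of $\theta_j$ from $\varphi|_{E'}$ raises $j$ by one. The process terminates in each degree. ∎

Let $k:\Lambda E\to C(\mathfrak g)$ be a morphism, and let $\Lambda E\subset W$ be a free inclusion into a contractible algebra. The *homotopy fibre* of $k$ is
$$\mathrm{Fib}(k)=C(\mathfrak g)\otimes_{\Lambda E}W.$$

If $\psi:\Lambda E'\to\Lambda E$ is an equivalence, then $\mathrm{Fib}(k\psi)$ is equivalent to $\mathrm{Fib}(k)$, for any choices of $W'$ and $W$. Indeed, Lemma 1 extends $\psi$ to $W'\to W$. The induced map of fibres fixes $C(\mathfrak g)$. The remaining linear parts are quotients of acyclic complexes by $E'$ and $E$, so the five lemma applies.

**Lemma 2.** *Let $Y$ be a minimal model over any polynomial algebra $\mathbb R[P_i]$, and define $\hat Y$ as above. For $u\in U$, let $x_u$ be the linear combination of the $x_i$ with $dx_u=d_1u$. There is a contractible algebra $\hat Y\otimes\Lambda\bar U$, with $|\bar u|=|u|-1$, in which*
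$$d\bar u=u-x_u-w_u .$$
*Here $w_u$ is decomposable and lies in the ideal $\mathfrak m$ generated by $U$ and the $P_i$.*

*Proof.* Suppose the algebra has been constructed for $U^{<m}$. On it, define a derivation $h$ by $hP_i=x_i$, $hu=\bar u$ and $hx_i=h\bar u=0$. Then $[d_1,h]$ is multiplication by word length. Also
$$h\mathfrak m^2\subset\mathfrak m,\qquad (d-d_1)\mathfrak m\subset\mathfrak m^2.$$

For $u\in U^m$, the element $z=du-d_1u$ is a cocycle in $\mathfrak m^2$. Its component $z_j$ of least word length is $d_1$-closed. Hence $z-d(hz_j/j)$ is a cocycle in $\mathfrak m^2$ of word length greater than $j$. Iterating gives $z=dw_u$ with $w_u\in\mathfrak m$ decomposable. So $u-x_u-w_u$ is closed, and we can adjoin $\bar u$. The linear part of the resulting algebra is acyclic. ∎

It follows that $L(Y,k)=\mathrm{Fib}(\hat k)$ is the minimal algebra
$$C(\mathfrak g)\otimes\Lambda\bar U,\qquad Q\bar u=k(u)-\hat k(x_u)-(\hat k\otimes1)(w_u). \tag{2}$$

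## 3. A theory is determined by its Bianchi identities

Let $e_a$ be a basis of $\mathfrak g$, and let $A^a,F^a$ be the generators of $W(\mathfrak g)$.

A *Bianchi algebra* is a free dga $\mathcal B=\Lambda\mathfrak g^*\otimes\mathcal H$ containing $W(\mathfrak g)$, such that
$$\mathcal H=\Lambda\Omega,\qquad \Omega=\Omega^{\ge2},\qquad F^a\in\Omega^2,\qquad d\mathcal H\subset\mathcal H\oplus(\mathfrak g^*\otimes\mathcal H).$$
Morphisms fix $W(\mathfrak g)$ and map $\mathcal H$ into $\mathcal H'$.

Write $d=D+A^a\rho_a$ on $\mathcal H$. Then $DF^a=0$, and $\rho$ is the coadjoint action on the $F^a$. The equation $d^2=0$ says exactly that $\rho$ is an action of $\mathfrak g$ by derivations and that
$$[D,\rho_a]=0,\qquad D^2=-F^a\rho_a. \tag{3}$$

Put $\bar\Omega=\Omega/\langle F^a\rangle$, so that $\pi(\mathcal B)=H(\bar\Omega,D_1)$. Call $\mathcal B$ *reduced* if $\pi^2(\mathcal B)=0$. Let $\varepsilon:\mathcal B\to C(\mathfrak g)$ be the morphism that kills $\mathcal H^+$.

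**Proposition 3.** *For a theory over $\mathfrak g$, the subalgebra $\mathcal B=\Lambda\mathfrak g^*\otimes\mathcal H$ of $W(L)$ is a reduced Bianchi algebra, and $C(L)=\mathrm{Fib}(\varepsilon)$. This gives a bijection between isomorphism classes of theories and of reduced Bianchi algebras.*

*Proof.* We have $W(L)=\Lambda(V\oplus\Omega)$, with linear differential
$$d_1v=Q_1v+\omega_v,\qquad d_1\omega_v=-\omega_{Q_1v}. \tag{4}$$
By (1), $d=D+v^i\rho_i$ on $\mathcal H$, where $v^i$ is a basis of $V^1$. For $\eta\in\mathcal H$, the component of $d^2\eta=0$ in $V^2\otimes\mathcal H$ is $(Q_1v^i)\rho_i\eta=0$. So only elements of $\ker Q_1|_{V^1}=\mathfrak g^*$ occur in $d\eta$, and $\mathcal B$ is a Bianchi algebra. It is reduced by (4). Finally,
$$C(\mathfrak g)\otimes_{\mathcal B}W(L)=W(L)/I=C(L).$$

Conversely, let $\mathcal B$ be reduced. Let $V=\{v_\omega\}$ be a copy of $\Omega$ with degrees lowered by one. Lemma 1 gives a morphism $\mathcal B\to W=\Lambda(V\oplus dV)$ with linear part
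$$A^a\mapsto v_{F^a},\qquad \omega\mapsto dv_\omega+v_{D_1\omega}.$$
Then $V$ and the image of $\Omega$ freely generate $W$. The ideal $(\Omega)$ is stable under $d$, so the quotient is a free dga $C(L)=(\Lambda V,Q)$. Its Weil algebra is $W$, and $\mathcal H$ is an adjustment. Since $\mathcal B$ is reduced, $H^0(L)=\mathfrak g$.

By (4), the linear part of $W(L)$, together with its subcomplex $\mathfrak g^*\oplus\Omega$, is determined by $(\Omega,D_1)$ and the $F^a$. So an isomorphism of Bianchi algebras extends to an isomorphism of the linear parts of the Weil algebras. By Lemma 1 and (S1), it extends to an isomorphism of theories. ∎

### Stückelberg extensions

Let $p\ge2$, and let $M$ be a finite-dimensional $\mathfrak g$-module containing $\mathcal H^p$. Choose a linear complement $N$ of $\mathcal H^p$ in $M$. Put
$$\mathcal H'=\mathcal H\otimes\Lambda(N\oplus DN),$$
where $N$ has degree $p$ and $DN$ is a copy of $N$ in degree $p+1$. Then $\mathcal H'^p=M$, so $\rho$ and $D$ are already defined on $N$. Set
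$$\rho_a(Dn)=D(\rho_an),\qquad D(Dn)=-F^a\rho_an .$$

The representation property and the identities (3) hold on $\mathcal H$ and on $M$. They follow on $DN$, because $DF^a=0$ and $F^a\rho_a$ commutes with every $\rho_b$ on $M$. Since they are identities between derivations, they hold on all of $\mathcal H'$.

We obtain a Bianchi algebra $\mathcal B'$, and $\mathcal B\subset\mathcal B'$ is an equivalence. We call it an *elementary extension*. In terms of fields, it adds $(p-1)$-forms $a$ and $p$-forms $b$ with $n=da+b+\cdots$. Note that $N$ need not be a submodule of $M$.

A *Stückelberg extension* is the union of a sequence of elementary extensions, finitely many in each degree.

**Lemma 4.** *A morphism of Bianchi algebras that is both a free inclusion and an equivalence is a Stückelberg extension.*

*Proof.* Take $\Omega\subset\Omega'$, and let $p$ be the lowest degree of the acyclic complex $\Omega'/\Omega$. The differential of this complex is injective in degree $p$. Hence the elementary extension of $\mathcal B$ by $M=\mathcal H'^p$ maps to $\mathcal B'$ by a free inclusion. This map is again an equivalence, and it is onto in degrees $\le p$. Continue by induction on $p$. ∎

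## 4. Proof of Theorem A

### The invariant

Define contractions on $\mathcal B$ by $\iota_aA^b=\delta_a^b$ and $\iota_a\mathcal H=0$. Then $[d,\iota_a]$ is the action of $e_a$. The $\mathfrak s$-basic subalgebra, on which these operators vanish for $e_a\in\mathfrak s$, is
$$\mathcal B_{\mathfrak s}=\bigoplus_{p,q}C^q(\mathfrak g,\mathfrak s;\mathcal H^p). \tag{5}$$
Its differential is the Chevalley–Eilenberg differential $\delta$ plus terms that raise $p$. It contains $K$, and $\varepsilon$ restricts to the projection onto the part $C(\mathfrak g,\mathfrak s)$ with $p=0$.

We use Chevalley's theorem [GHV, Ch. IX]. Suppose a semisimple Lie algebra $\mathfrak s$ operates on a dga $\mathcal B$ by contractions and Lie derivatives, completely reducibly and with a connection $W(\mathfrak s)\to\mathcal B$. Then
$$\mathcal B_{\mathfrak s}\otimes\Lambda(x_i)\to\mathcal B,\qquad dx_i=P_i,\quad x_i\mapsto cs_i, \tag{6}$$
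is a quasi-isomorphism. The hypotheses hold here, since $\mathcal B$ contains $W(\mathfrak s)$ and is finite-dimensional in each degree.

**Lemma 5.** *Let $Y=K\otimes\Lambda U$ be a free dga with $U=U^{\ge2}$, and let $\varphi:Y\to\mathcal B_{\mathfrak s}$ be a morphism fixing $K$. The following are equivalent:*

1. *$\varphi$ is a quasi-isomorphism.*
2. *Its extension $\hat\varphi:\hat Y\to\mathcal B$, given by $x_i\mapsto cs_i$, is an equivalence.*
3. *The induced map of linear complexes $U\to\bar\Omega$ is a quasi-isomorphism.*

*Proof.* By (6), $\hat\varphi$ is a quasi-isomorphism exactly when the Koszul complex $\mathrm{cone}(\varphi)\otimes\Lambda(x_i)$ is acyclic. Filter this complex by the number of $x_i$. If the cone is acyclic, so is the Koszul complex. Otherwise a nonzero class of lowest degree in the cone survives. Together with (S2), this shows that 1 and 2 are equivalent.

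The linear part of $\hat\varphi$ maps the acyclic subcomplex $\langle x_i,P_i\rangle$ into the acyclic subcomplex $\langle A^a,F^a\rangle$. The quotients are $U$ and $\bar\Omega$. So 2 and 3 are equivalent. ∎

If $\mathcal B$ is reduced, then $H^1(\mathcal B)=H^2(\mathcal B)=0$. The same holds for $\mathcal B_{\mathfrak s}$ by (6), because $|x_i|\ge3$. Also $K$ vanishes in degrees 1, 2 and 3. So the relative minimal model of $K\to\mathcal B_{\mathfrak s}$ is a minimal $K$-model $\varphi:Y\to\mathcal B_{\mathfrak s}$ in the sense of §1.

**The flux datum of the theory is $(Y,\varepsilon\varphi)$.** By (S3), it is well defined up to isomorphism. By Lemma 5, it is unchanged under any morphism of Bianchi algebras that is an equivalence. In particular it is a Stückelberg invariant.

Put $k=\varepsilon\varphi$. Since $\hat\varphi$ is an equivalence and $\varepsilon\hat\varphi=\hat k$, we have
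$$C(L)=\mathrm{Fib}(\varepsilon)\simeq\mathrm{Fib}(\hat k).$$
This proves part 2 of Theorem A.

### Removing obstructions with finitely many fields

The next lemma is a form of Hochschild's effaceability theorem [Ho]. We include a proof.

**Lemma 6.** *Let $M_0$ be a finite-dimensional $\mathfrak g$-module and let $q\ge1$. Every cocycle in $C^q(\mathfrak g,\mathfrak s;M_0)$ is a coboundary in $C(\mathfrak g,\mathfrak s;M)$ for some finite-dimensional module $M\supset M_0$.*

*Proof.* Let $R=R(\mathfrak g)$ be the space of matrix coefficients of finite-dimensional representations, viewed as linear forms on the enveloping algebra. Under right translation it is a union of finite-dimensional modules, and $M_0$ embeds in $R^{\dim M_0}$. By complete reducibility over $\mathfrak s$,
$$H^q(\mathfrak g,\mathfrak s;R)=H^q(\mathfrak r;R)^{\mathfrak s}.$$
A cochain takes values in a finite-dimensional submodule. So it suffices to prove $H^{>0}(\mathfrak r;R)=0$.

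By Ado's theorem, $R$ is the directed union of the coordinate rings $\mathcal O(G)$, where $G$ is the Zariski closure of the group generated by $\exp\mathfrak g$ in a faithful representation. The ideal $\mathfrak n=[\mathfrak g,\mathfrak r]$ acts nilpotently in every finite-dimensional representation. Hence $G_{\mathfrak n}=\exp\mathfrak n$ is a closed normal unipotent subgroup of $G$.

The quotient $G/G_{\mathfrak n}$ is affine, and torsors under unipotent groups over affine varieties are trivial in characteristic zero. Therefore
$$\mathcal O(G)\cong\mathcal O(G/G_{\mathfrak n})\otimes\mathcal O(G_{\mathfrak n})$$
as an $\mathfrak n$-module. The complex $C(\mathfrak n;\mathcal O(G_{\mathfrak n}))$ is the polynomial de Rham complex of an affine space. Thus $H^{>0}(\mathfrak n;R)=0$.

Now $\mathfrak g/\mathfrak n=\mathfrak s\times\mathfrak z$, where $\mathfrak z=\mathfrak r/\mathfrak n$ is abelian, and $R^{\mathfrak n}=R(\mathfrak s)\otimes R(\mathfrak z)$. The Hochschild–Serre spectral sequence gives
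$$H^q(\mathfrak r;R)=R(\mathfrak s)\otimes H^q(\mathfrak z;R(\mathfrak z)).$$
The space $R(\mathfrak z)$ is a tensor product of spaces of real exponential-trigonometric polynomials in one variable. Differentiation is surjective on each factor. The Künneth formula finishes the proof. ∎

The following lemma gives both existence and uniqueness.

**Lemma 7.** *Let $\varphi:Y\to\mathcal B_{\mathfrak s}$ be a quasi-isomorphism as in Lemma 5. Let $Y'=Y\otimes\Lambda Z$ be a free dga extending $Y$, with $Z=Z^{\ge2}$ and $dZ^m\subset Y\otimes\Lambda Z^{<m}$. Let $k':Y'\to C(\mathfrak g,\mathfrak s)$ be a morphism extending $\varepsilon\varphi$.*

*Then there are a free inclusion of Bianchi algebras $\mathcal B\subset\mathcal B'$ and a quasi-isomorphism $\varphi':Y'\to\mathcal B'_{\mathfrak s}$ extending $\varphi$, with $\varepsilon\varphi'=k'$. If $Z=Z^{\le m}$, the new generators have degree at most $m$.*

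*Proof.* First suppose $Z$ is spanned by one element $u$ of degree $m$. Regard $c=k'(u)$ as an element of the summand $p=0$ of (5), and put
$$z=\varphi(du)-dc .$$
This is a cocycle of degree $m+1$ in $\mathcal B_{\mathfrak s}$, and $\varepsilon z=0$.

If $z\ne0$, let $z_p\in C^q(\mathfrak g,\mathfrak s;\mathcal H^p)$ be its nonzero component with least $p$. Then $p\ge2$, $q=m+1-p$ and $\delta z_p=0$.

Suppose $q\ge2$. By Lemma 6, $z_p=\delta w$ for some $w\in C^{q-1}(\mathfrak g,\mathfrak s;M)$, where $M\supset\mathcal H^p$ is finite-dimensional. Make the elementary extension by $M$, and replace $(c,z)$ by $(c+w,\,z-dw)$. This raises $p$ and does not change $\varepsilon c$. By Lemma 5, $\varphi$ remains a quasi-isomorphism.

After finitely many steps,
$$z\in\mathcal H^{m+1}\oplus(\mathfrak g^*\otimes\mathcal H^m).$$
We can therefore adjoin to $\Omega$ a generator $\omega$ of degree $m$ with $d\omega=z$, and the result is a Bianchi algebra. The element $\omega$ is $\mathfrak s$-basic, because $\rho_a\omega=\iota_az=0$ for $e_a\in\mathfrak s$.

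Set $\varphi'(u)=\omega+c$. Then $d\varphi'(u)=\varphi(du)$ and $\varepsilon\varphi'(u)=k'(u)$. By Lemma 5 and the five lemma, $\varphi'$ is a quasi-isomorphism.

For general $Z$, treat a basis in order of increasing degree and take the union. In each step above, $2\le q\le\dim\mathfrak r$. So a generator of degree $m$ adds finitely many generators, all of degree between $m-\dim\mathfrak r$ and $m$. The union is therefore finite-dimensional in each degree. ∎

### Every datum occurs

Let $(Y,k)$ be a flux datum. By Lemma 5, $K\to W(\mathfrak g)_{\mathfrak s}$ is a quasi-isomorphism. Apply Lemma 7 to this map and the extension $K\subset Y$.

The resulting Bianchi algebra has $\pi\cong U=U^{\ge3}$, so it is reduced. Proposition 3 turns it into a theory with datum $(Y,k)$. If $U=U^{\le n+1}$, then $\Omega=\Omega^{\le n+1}$ and $V=V^{\le n}$. This proves surjectivity and part 3.

### The datum determines the theory

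Suppose $\mathcal B_1$ and $\mathcal B_2$ have isomorphic data. Then there are quasi-isomorphisms $\varphi_j:Y\to(\mathcal B_j)_{\mathfrak s}$ such that $\varepsilon\varphi_1$ and $\varepsilon\varphi_2$ are homotopic relative to $K$.

Let
$$Y'=(Y\otimes_KY)\otimes\Lambda Z$$
be the relative minimal model of the multiplication map $Y\otimes_KY\to Y$. Source and target of this map are 2-connected and of finite type, so $Z$ satisfies the hypotheses of Lemma 7. The algebra $Y'$ is a cylinder for $Y$ relative to $K$. Thus both inclusions $Y\to Y'$ are quasi-isomorphisms, and the homotopy gives an extension $k':Y'\to C(\mathfrak g,\mathfrak s)$ of $(\varepsilon\varphi_1,\varepsilon\varphi_2)$.

The Bianchi algebra $\mathcal B=\mathcal B_1\otimes_{W(\mathfrak g)}\mathcal B_2$ has $\bar\Omega=\bar\Omega_1\oplus\bar\Omega_2$. By Lemma 5, $Y\otimes_KY\to\mathcal B_{\mathfrak s}$ is a quasi-isomorphism. Lemma 7 gives $\mathcal B\subset\mathcal B'$ and a quasi-isomorphism $Y'\to\mathcal B'_{\mathfrak s}$ extending it.

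Both composites $Y\to(\mathcal B_j)_{\mathfrak s}\to\mathcal B'_{\mathfrak s}$ are then quasi-isomorphisms. By Lemma 5, both free inclusions $\mathcal B_j\subset\mathcal B'$ are equivalences. By Lemma 4, they are Stückelberg extensions. This proves injectivity and part 1, and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B, and examples

The main assertion follows from Theorem A and (S1), since (2) is minimal.

*Part 1.* Both $k(u)$ and $\hat k(x_u)$ lie in $C^{\ge3}(\mathfrak g)$. Moreover $w_u\in\mathfrak m$ and $k(P_i)=0$. So (2) gives $Q\bar U\subset C^{\ge3}(\mathfrak g)\otimes\Lambda\bar U$.

*Parts 2 and 3.* Here $U=U^3\oplus U^4$. For degree reasons $dU^3\subset K^4$ and $dU^4=0$, so we may take $w_u=0$. Thus (2) is the central extension by the cocycles $k(u)-\hat k(x_u)$.

The term $k(u)$ is an arbitrary cocycle of $C(\mathfrak g,\mathfrak s)$. The term $\hat k(x_u)$ is an arbitrary primitive 3-cocycle of $\mathfrak s$ if $|u|=3$, and is zero if $|u|=4$. By [HS], $H(\mathfrak g)=H(\mathfrak s)\otimes H(\mathfrak g,\mathfrak s)$. Since $H^1(\mathfrak s)=H^2(\mathfrak s)=0$, every class in $H^3(\mathfrak g)$ occurs. Finally, a minimal Lie 2-algebra is a central extension exactly when its action on $H^{-1}$ is trivial.

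*Part 4.* Here $C(\mathfrak g,\mathfrak s)=\mathbb R$, so $k(U)=0$ and $Q\bar u=-\hat k(x_u)$. Any primitive cocycles are obtained by taking $du$ linear in the $P_i$.

*Part 5.* Here $K=\mathbb R$, and $\hat Y=Y$ is the minimal model of an arbitrary $X$ with $H^0(X)=H^{-1}(X)=0$. ∎

**Example 1: the Chern–Weil obstruction disappears.** Let $L$ be the extension of abelian $\mathbb R^3$ by its volume form. This class is not in the image of the Chern–Weil map. The minimal model has no adjustment, since no correction $\kappa_{ij}A^iF^j$ removes the term $\epsilon_{ijk}F^iA^jA^k$ from the Bianchi identity.

Add 1-forms $a_i$ and 2-forms $b_i$, and put
$$F^i=dA^i,\qquad G_i=da_i+b_i-\tfrac12\epsilon_{ijk}A^jA^k,\qquad J_i=db_i,$$
$$H=dB+\tfrac13\epsilon_{ijk}A^iA^jA^k+A^iG_i .$$
Then $dF^i=dJ_i=0$, and
$$dG_i=J_i+\epsilon_{ijk}A^jF^k,\qquad dH=F^iG_i-A^iJ_i .$$
This is an adjustment of a Lie 2-algebra equivalent to $L$.

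**Example 2: a central extension that cannot be gauged.** The volume form of $\mathfrak u(2)$ is a nonzero class in $H^4$, while $C^4(\mathfrak u(2),\mathfrak{su}(2))=0$. By part 3, no Lie $\infty$-algebra equivalent to the corresponding Lie 3-algebra has an adjustment.

**Example 3: a gaugeable algebra that is not a central extension.** Take $\mathfrak g=\mathbb R^4$ and $Y=\Lambda(u_1,u_2,u_3)$, with generators of degrees $3,3,5$ and $du_3=u_1u_2$. Let $k$ send the generators to
$$c_1=A^1A^2A^3,\qquad c_2=A^1A^2A^4,\qquad 0.$$
Then $L(Y,k)$ is the Lie 4-algebra with
$$Qy_1=c_1,\qquad Qy_2=c_2,\qquad Qy_3=-y_1c_2 .$$

Suppose it were equivalent to a central extension. Since $\Lambda^5\mathfrak g^*=0$, the element $y_1c_2$ would be exact in $C(\mathfrak g)\otimes\Lambda(y_1,y_2)$. But the exact elements of degree 5 there are spanned by $y_1c_1$, $y_2c_2$ and $y_1c_2+y_2c_1$, a contradiction.

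## 6. Proof of Theorem C

We use a curved, equivariant version of Quillen's construction [Qu]. Let $\mathcal B$ be the Bianchi algebra of a theory, and let $h^i$ be a basis of $\mathcal H^+$ consisting of monomials in $\Omega$.

Let $\mathcal L$ be the free graded Lie algebra on symbols $t_i$ of degree $1-|h^i|\le-1$. It is finite-dimensional in each degree. Let $\mathfrak g$ act on the span of the $t_i$ so that $\tau=\sum h^i\otimes t_i$ is invariant. Put $T=\mathfrak g\ltimes\mathcal L$. Tensor products with $T$ are completed with respect to degree.

Define $\partial t_i\in T$ by
$$(1\otimes\partial)\tau=-\big(F^a\otimes e_a+D\tau+\tfrac12[\tau,\tau]\big). \tag{7}$$
The right side is $\mathfrak g$-invariant. So $\partial$ extends to a degree one derivation of $T$ with $\partial\mathfrak g=0$.

Put $\Theta=A^a\otimes e_a+\tau\in\mathcal B\otimes T$. Invariance of $\tau$ gives $A^a\rho_a\tau+[A^a\otimes e_a,\tau]=0$. Together with (7), this yields
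$$(d+\partial)\Theta+\tfrac12[\Theta,\Theta]=0 .$$
Applying $d+\partial$ and using the Jacobi identity gives $(1\otimes\partial^2)\Theta=0$. Hence $\partial^2=0$, and $\Theta$ defines a morphism $f:C(T)\to\mathcal B$.

The map $\partial:T^{-1}\to\mathfrak g$ is onto, because the $F^a$ are linearly independent. So $C(T)$ is a Bianchi algebra, whose space of field strengths $\Omega_T$ is dual to $\mathcal L$. Its action $\rho$ is linear and its operator $D$ is at most quadratic. The map $f$ is a morphism of Bianchi algebras.

We claim that $f$ is an equivalence. Give $t_i$ a weight equal to the word length of $h^i$. On the complex $T/\mathfrak g=\mathcal L$, the differential does not increase weight. The linear map $\Omega_T\to\Omega$ induced by $f$ is dual to the inclusion of the subcomplex of weight one.

The term $F^a\otimes e_a$ in (7) lowers weight. So the associated graded differential is $\partial'+\partial''$, where $\partial'$ is dual to the product of $\mathcal H$ and $\partial''$ is dual to $D_1$. The first raises bracket length by one, and the second preserves it.

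The complex $(\mathcal L,\partial')$ is dual to the Harrison complex of the free graded-commutative algebra $\mathcal H$. By the Koszul property of the commutative operad, it is acyclic in weights $\ge2$ [LV, §13.1]. In each weight the bracket length is bounded, so $\partial'+\partial''$ is also acyclic in weights $\ge2$. The weight filtration is finite in each degree. Therefore $f$ is an equivalence.

Thus $C(T)$ is reduced, and it defines a tensor hierarchy with the same flux datum as $\mathcal B$. Theorem A gives the Stückelberg equivalence.

If the original theory is a Lie $n$-algebra, then $H(\Omega_T,D_1)$ vanishes above degree $n+1$. The spaces $\mathfrak g^*$, $\Omega_T^{\le n}$ and $\Omega_T^{n+1}\cap\ker D_1$ then generate a Bianchi subalgebra of $C(T)$ whose inclusion is an equivalence. It defines a tensor hierarchy that is a Lie $n$-algebra. ∎

## 7. Proof of Theorem D

The coadjoint module $\langle F^a\rangle\subset\mathcal H^2$ is completely reducible, so $\mathfrak g$ is reductive. Hence $K_{\mathfrak g}=S(\mathfrak g^*)^{\mathfrak g}$ is a polynomial algebra.

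By complete reducibility we may choose $\Omega$ to be a submodule of $\mathcal H$, and decompose it equivariantly as
$$\Omega=\langle F^a\rangle\oplus U\oplus N\oplus D_1N .$$
Here $D_1U=0$, and $D_1$ is injective on $N$. Since the Bianchi algebra is reduced, $U=U^{\ge3}$.

**Step 1: $U$ is neutral.** For $u\in U$, the quadratic part of (3) reads
$$D_1(D_2u)=-F^a\rho_au,$$
where $D_2$ is the quadratic part of $D$. The right side lies in $\Lambda(\langle F^a\rangle\oplus U)$, which contains no nonzero $D_1$-boundary. Hence $\rho_au=0$.

**Step 2: decoupling $N$.** Replace the generators $D_1N$ by $DN$. Then
$$\mathcal H=S(\mathfrak g^*)\otimes\Lambda U\otimes\Lambda(N\oplus DN).$$
We now change $U$ by invariant decomposable elements so that $DU^m\subset K_{\mathfrak g}\otimes\Lambda U^{<m}$ for all $m$.

Suppose this has been done below degree $m$. The subalgebra
$$\mathcal H_m=S(\mathfrak g^*)\otimes\Lambda U^{<m}\otimes\Lambda(N\oplus DN)$$
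is stable under $D$. On it, $D$ preserves the number $\nu$ of factors from $N\oplus DN$. Define an equivariant derivation $h$ of $\mathcal H_m$ by $h(Dn)=n$ and $h=0$ on the other generators. Checking on generators gives $[D,h]=\nu$.

For $u\in U^m$, the element $Du$ is decomposable, so it lies in $\mathcal H_m$. It is invariant and $D$-closed by (3). The same holds for each of its components $z_j$ with $\nu=j$. For $j>0$ we therefore have $z_j=D(hz_j/j)$. Replace $u$ by
$$u-\sum_{j>0}hz_j/j .$$
Then $Du=z_0$, which is an invariant element of $S(\mathfrak g^*)\otimes\Lambda U^{<m}$. So it lies in $K_{\mathfrak g}\otimes\Lambda U^{<m}$, as required.

We have obtained a minimal $K_{\mathfrak g}$-model $Y=K_{\mathfrak g}\otimes\Lambda U$ with
$$\mathcal H=\big(S(\mathfrak g^*)\otimes_{K_{\mathfrak g}}Y\big)\otimes\Lambda(N\oplus DN). \tag{8}$$
Conversely, for every pair $(Y,N)$, formula (8) defines a reduced Bianchi algebra with completely reducible action.

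**Step 3: uniqueness.** The homotopy $h$, now defined on all of $\mathcal H$, shows that $Y\subset(\mathcal H^{\mathfrak g},D)$ is a quasi-isomorphism. By (S3), the theory determines $Y$ up to isomorphism. It also determines $N\cong\Omega/\ker D_1$. Proposition 3 now gives the bijection.

**Step 4: the fields.** Apply Lemma 2 to $Y$ over $K_{\mathfrak g}$. Map the $x_i$ to Chern–Simons elements of $W(\mathfrak g)$, and extend scalars from $K_{\mathfrak g}\otimes\Lambda(x_i)$ to $W(\mathfrak g)$. Write $B_u$ for $\bar u$ and $H_u$ for $u$, and let $cs_u$ be the image of $x_u$.

Adjoin free generators $a,b,da,db$ indexed by $N$, and identify $N$ and $DN$ with the components of $G=d_Aa+b$ and $d_AG$. This gives a Weil algebra with the field strengths displayed in Theorem D. Its Bianchi algebra is given by (8). By Proposition 3, it is isomorphic to the original theory. ∎

## 8. Adjustments are necessary for closure

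Finally we show that condition (1) loses no generality among gauge transformations built from wedge products and $d$. Arbitrary polynomial dependence on the potentials and their exterior derivatives is allowed, as in [LSS, §2.2].

For $v\in V^p$ and $0\le j\le p$, introduce a symbol $v_j$, linear in $v$, of ghost number $j$ and form degree $p-j$. Set $v_{p+1}=0$. Let $\mathcal U$ be the free algebra on all $v_j$ and $dv_j$. Its part of form degree zero is identified with $\Lambda V$ by $v_p\leftrightarrow v$.

A *BRST differential* for $L$ is a derivation $\gamma$ of $\mathcal U$, of ghost number one and form degree zero, such that:

- $\gamma^2=0$ and $\gamma d+d\gamma=0$;
- $\gamma$ restricts to $Q$ in form degree zero;
- the linear part of $\gamma$ is $v_j\mapsto-dv_{j+1}+(Q_1v)_{j+1}$.

**Proposition 8.** *$L$ has a BRST differential if and only if it has an adjustment.*

*Proof.* Suppose $L$ is adjusted. We follow the construction of [SS, GST]. Identify $W(L)$ with the part of $\mathcal U$ of ghost number zero. Define an algebra map $\varphi:W(L)\to\mathcal U$ by $\varphi(v)=\sum_jv_j$ and $\varphi(\omega)=\omega$ for $\omega\in\Omega$. Define $\gamma$, anticommuting with $d$, by
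$$(\gamma+d)\varphi(v)=\varphi(dv).$$
It has the required linear part and the required restriction to form degree zero.

The $\varphi$-derivation $\theta=(\gamma+d)\varphi-\varphi d$ vanishes on $V$. By (1), $\theta(\omega)$ has pure ghost number one. On the other hand, $\theta(dv)=\gamma^2\varphi(v)$ has ghost number at least two. The ghost-number-one component of $\theta$ is thus a derivation that vanishes on $V$ and $dV$, so it is zero. Hence $\theta(\omega)=0$. It follows that $\theta=0$ and $\gamma^2=0$.

Conversely, suppose $\gamma$ is given, and put $\Delta=\gamma+d$. We eliminate contractible pairs, a standard BRST technique [Br]. Let $Z$ be spanned by the $v_j$ with $j<|v|$. Let $\Omega$ be spanned by the elements $\omega_v=dv_0-(Q_1v)_0$. The form of the linear part of $\gamma$ shows that $V\oplus\Omega\oplus Z\oplus\gamma Z$ freely generates $\mathcal U$.

Since $d$ raises form degree, replacing $\gamma Z$ by $\Delta Z$ is an algebra automorphism. It preserves the decreasing filtration by form degree and induces the identity on the associated graded algebra. Therefore
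$$W=\mathcal U/(Z,\Delta Z)=\Lambda(V\oplus\Omega),$$
and $\Delta$ preserves the filtration of $W$ by the total degree of the factors from $\Omega$.

Modulo $Z$, $\Delta Z$ and decomposable elements, all the $dv_j$ agree with $\omega_v$. So the linear part of $\Delta v$ in $W$ is $Q_1v+\omega_v$. Also $W/(\Omega)=C(L)$. Hence $W$ is the Weil algebra of $L$, with $I=(\Omega)$.

For $\omega\in\Omega^p$, the element $\Delta\omega$ has degree $p+1$ and filtration at least $p$. It therefore lies in $\Lambda\Omega+V^1\cdot\Lambda\Omega$. This is condition (1). ∎
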